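# Exact threshold laws for the multi-magnon spectra of square lattice antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin rotation symmetry fixes how a magnon of any wavevector couples to long-wavelength spin waves. We use this to determine the onset of the multi-magnon continuum of the square lattice Heisenberg antiferromagnet, without expanding in $1/S$ or about the Ising limit. The longitudinal continuum starts at the magnon energy with a step, and the transverse continuum starts linearly. Both coefficients are given by the magnon residue, its group velocity, the spin stiffness $\rho_s$ and the spin-wave velocity. For the Heisenberg-Ising model with a small gap $\Delta$, we obtain the amplitudes of the square-root singularities in the spectral weights. We also find that two-magnon bound states survive arbitrarily close to the Heisenberg point, with binding energy of order $\Delta e^{-4\pi\rho_s/\Delta}$.

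---

The $S=1/2$ square lattice antiferromagnet is the basic model for the parent compounds of the cuprates [1]. Singh and Gelfand [2] obtained its magnon energies and spectral weights by expanding about the Ising limit. They found an energy dip at $(\pi,0)$, where about a quarter of the transverse weight belongs to multi-magnon states. Longer series [3], quantum Monte Carlo simulations [4,5], continuous similarity transformations [6] and matrix product states [7] have refined this picture. Ref. 4, for example, puts the same fraction near 40%. The continuum has been attributed both to interacting magnons [6,7] and to nearly free spinons [5,8].

These methods have difficulty just above the magnon line. At the Heisenberg point no gap separates the line from the continuum, so the division of weight depends on an extrapolation or an analytic continuation. The two-magnon bound states of the Ising limit pose a similar problem. Numerically they appear to merge with the continuum before the Heisenberg point is reached [9].

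Here we solve this region analytically, for any spin $S$. The tools come from pion physics: nonlinear realizations of symmetry [10], the Weinberg-Tomozawa vertex and double-soft emission [11], and chiral expansions in the presence of a hard particle [12]. The analogous coupling of holes to the Néel field is also known [13]. We have not found the following consequences for short-wavelength magnons in the literature.

* The edges of the longitudinal and transverse continua are given by Eqs. (12) and (14), with no adjustable parameter.
* The magnon residue has the same square-root singularity in the anisotropy as the staggered magnetization, while the magnon energy has none. This fixes the cusp in the multi-magnon fraction, Eq. (18).
* Magnons of opposite spin bind at every sufficiently small nonzero anisotropy. The exponent of the binding energy, Eq. (9), does not depend on the wavevector.

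These are asymptotically exact low-energy results, derived from two physical assumptions stated below. They are not mathematical proofs for the lattice model.

We work with

$$
H=\sum_{\langle ij\rangle}\left[S_i^zS_j^z+\alpha\,(S_i^xS_j^x+S_i^yS_j^y)\right],\qquad \alpha\le1, \tag{1}
$$

and write $\mathbf Q=(\pi,\pi)$. The magnetization $m$, dispersion $\epsilon(\mathbf q)$ and residue $A(\mathbf q)$ refer to $\alpha=1$ unless they carry a subscript $\alpha$. Néel order at $\alpha=1$ has now been proved for $S=1/2$ as well as for larger spins [14].

*The first assumption* is the usual one [1,15]: the long-wavelength excitations are those of the Néel direction $\mathbf n=(\phi_1,\phi_2,\sqrt{1-\phi^2})$, with

$$
\mathcal L=\tfrac12\chi\,\dot{\mathbf n}^2-\tfrac12\rho_s(\nabla\mathbf n)^2-\tfrac12\chi\Delta_0^2\,\phi^2 . \tag{2}
$$

Here $\chi$ is the transverse susceptibility and $c^2=\rho_s/\chi$. The anisotropy is a rank-two tensor, so to first order it contributes a multiple of $n_z^2=1-\phi^2$, and $\Delta_0^2\propto1-\alpha$. We call the quanta of $\phi$ soft magnons.

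*The second assumption* concerns a fixed wavevector $\mathbf q\ne0,\mathbf Q$. We assume that the magnon there is stable and has a smooth dispersion, with group velocity $\mathbf v$ and $|\mathbf v|<c$. The only states nearby in energy then consist of this "hard" magnon and soft ones. Refs. 2–5 likewise assume a sharp magnon at the bottom of the spectrum. At $(\pi,0)$ and $(\pi/2,\pi/2)$, symmetry gives $\mathbf v=0$.

All results will be expressed through

$$
g=\frac{1}{4\pi\rho_s\sqrt{1-v^2/c^2}},\qquad E_0=\Delta\sqrt{1-v^2/c^2},\qquad \lambda=gE_0=\frac{\Delta}{4\pi\rho_s}, \tag{3}
$$

where $\Delta$ is the true gap.

At fixed total momentum, adding a soft magnon of frequency $\omega_k=(\Delta^2+c^2k^2)^{1/2}$ costs the energy $\omega_k-\mathbf v\cdot\mathbf k$. The propagator of one component of $\phi$ along the path $\mathbf x=\mathbf vt$ is therefore

$$
D(t)=\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{-i(\omega_k-\mathbf v\cdot\mathbf k)t}}{2\chi\omega_k}
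=g\int_{E_0}^\infty dE\,e^{-iEt}. \tag{4}
$$

To obtain the second form, make a Lorentz boost with limiting speed $c$. This leaves $d^2k/\omega_k$ unchanged and turns $\omega_k-\mathbf v\cdot\mathbf k$ into $\omega_k\sqrt{1-v^2/c^2}$. Then use $d^2k/\omega_k=2\pi\,d\omega_k/c^2$.

Power divergences come from short wavelengths and are already included in the physical parameters. We drop them, as in dimensional regularization, so that $D(0)=-\lambda$. If $p$ denotes the small scale $E\sim\Delta$, each factor of $\phi$ counts as $p^{1/2}$.

We next construct the coupling to the hard magnon. Let $R(\mathbf n)$ be the rotation about an axis in the $xy$ plane that takes $\hat z$ to $\mathbf n$. In the rotated frame the magnon field $\psi_\sigma$ has spin $\sigma=\pm1$ along $\mathbf n$. By global symmetry, $\mathbf n$ enters only through $R^{-1}\partial_\mu R$ and the anisotropy.

The longitudinal part of $R^{-1}\partial_\mu R$ is a gauge field, whose coupling is fixed by the freedom to rotate the frame about $\mathbf n$. The transverse parts carry spin $\pm1$. They cannot couple linearly to $\psi_\sigma^\dagger\psi_{\sigma'}$, which carries spin $0$ or $\pm2$. To first order in derivatives, the entire interaction is thus the Berry phase of a spin $\sigma$:

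$$
L_{\rm int}=-\sigma\,\frac{\phi_1\dot\phi_2-\phi_2\dot\phi_1}{1+n_z}\simeq-\frac\sigma2\,(\phi_1\dot\phi_2-\phi_2\dot\phi_1). \tag{5}
$$

The dot now means $\partial_t+\mathbf v\cdot\nabla$. Apart from an energy shift proportional to $1-\alpha$, every other vertex contains at least two fields $\phi$ and either two derivatives or a factor $1-\alpha$. Such vertices are smaller than Eq. (5) by a factor $p$, as are corrections from the curvature of the dispersion.

Consider first the gap and the velocity. In imaginary time and with $c=1$, the quartic part of Eq. (2) is $\frac12\rho_s(\phi\cdot\partial\phi)^2$. The contractions are

$$
\langle\phi_a\phi_b\rangle=-\lambda\delta_{ab},\qquad \langle\partial\phi_a\cdot\partial\phi_b\rangle=\lambda\Delta^2\delta_{ab}.
$$

They multiply the gradient term by $1-\lambda$ and the mass term by $1+\lambda$. Also $\langle n_z\rangle\simeq1+\lambda$. Up to relative terms of order $\Delta^2\ln\Delta$,

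$$
\Delta=\Delta_0(1+\lambda),\qquad m_\alpha=m(1+\lambda). \tag{6}
$$

This standard one-loop calculation agrees with the first-order spin-wave gap $4m_\alpha\sqrt{1-\alpha^2}$ [16]. Because Eq. (2) is Lorentz invariant, the velocity has no correction of order $\Delta$. This supports the weak singularity assumed for the velocity series in Ref. 2.

For the hard magnon, Eq. (5) gives no first-order energy shift, since $\langle\phi_1\dot\phi_2\rangle=0$. Its second-order contribution scales as

$$
g^2\int dE_1\,dE_2\,\frac{(E_1-E_2)^2}{E_1+E_2}\sim p^3 .
$$

The omitted vertices also first contribute at order $p^3$. Hence

$$
\epsilon_\alpha(\mathbf q)=\epsilon(\mathbf q)+(1-\alpha)\,\epsilon_1(\mathbf q)+O(\Delta^3\ln\Delta), \tag{7}
$$

with a nonuniversal $\epsilon_1$. In particular, the depth of the dip at $(\pi,0)$ has no $\sqrt{1-\alpha}$ term.

The same vertex controls two-magnon states. Insert

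$$
\phi_a(t)=\sqrt g\int_{E_0}^\infty dE\,\left[b_a(E)e^{-iEt}+{\rm h.c.}\right]
$$

into $H_{\rm int}=-L_{\rm int}$. The number-conserving part contains $-i(b_1^\dagger b_2-b_2^\dagger b_1)$, whose eigenvalue is the spin $\sigma'$ of the soft magnon. Between soft states of energies $E$ and $E'$, the interaction is

$$
V(E,E')=\tfrac12\,\sigma\sigma'\,g\,(E+E'). \tag{8}
$$

Opposite spins attract, with $V=-\lambda$ at threshold.

The density of states in Eq. (4) is constant. At energy $E_0-E_b$, each rung of the ladder series therefore contributes

$$
\lambda\int_{E_0}^{\sim2E_0}\frac{dE}{E-E_0+E_b}=\lambda\left[\ln\frac{E_0}{E_b}+O(1)\right].
$$

Crossed diagrams and omitted vertices change the kernel by a relative amount $O(\Delta)$ and have no threshold logarithm. The series has a pole when the rung equals one, that is, when

$$
\boxed{\ \ln\frac{\Delta}{E_b}=\frac{4\pi\rho_s}{\Delta}+O(1)\ } \tag{9}
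$$

The group velocity has cancelled from the exponent. There are two such $S^z=0$ states, corresponding to $\sigma=\pm1$. Their mixing affects only the $O(1)$ term.

At total momentum $0$ modulo $\mathbf Q$, both magnons are soft and Eq. (2) can be used directly. With $c=1$ and Mandelstam variables $s,t$, its quartic vertex gives the amplitude $(s+t)/\rho_s$ for opposite spins. At threshold this is $4\Delta^2/\rho_s$, which corresponds to an attractive contact potential of strength $1/\rho_s$. The pair density of states is $\Delta/4\pi$. Their product is again $\lambda$, so Eq. (9) holds at this point too.

Binding thus ends only at the Heisenberg point, through an essential singularity. The size of the bound state grows as $e^{2\pi\rho_s/\Delta}$, so on a finite lattice it will appear to dissolve earlier.

The sign and size of Eq. (8) can be checked on the lattice at large $S$, where $\chi=1/8$. Let the two sublattices precess uniformly at frequency $\Omega$, with small tilts $\theta_A\simeq\theta_B\simeq\theta$. Their equations of motion give the spin density

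$$
s_0=S(\theta_A^2-\theta_B^2)/4=\chi\Omega\theta^2 ,
$$

counted positive when it has the sign of a magnon on sublattice $A$. A zone-boundary magnon on $A$ precesses in its local field alone. Passing to the rotating frame and back, we find its energy to be

$$
\frac{4S\cos\theta_B-\Omega}{\cos\theta_A}+\Omega\simeq4S+8s_0-4s_0 .
$$

The shift is $s_0/2\chi$, as Eq. (5) requires.

The spectral weights follow from the same construction. We normalize structure factors so that their frequency integrals are the equal-time correlations, and write

$$
S^\perp(\mathbf q,\omega)\equiv S^{xx}+S^{yy}=A_\alpha(\mathbf q)\,\delta(E)+B(\mathbf q,\omega),\qquad E=\omega-\epsilon_\alpha(\mathbf q). \tag{10}
$$

In the rotated frame, the part of the spin operator that creates the hard magnon is a transverse vector $(W_1,W_2)$. Each component carries weight $A/2$. Applying $R(\mathbf n)$ gives the laboratory components

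$$
S^z=-\phi\cdot W,\qquad S^i=W_i-\frac{\phi_i\,(\phi\cdot W)}{1+n_z}\quad(i=1,2). \tag{11}
$$

Terms with derivatives of $\phi$ are smaller by a factor $p$.

The first expression gives the correlation function $A\,e^{-i\epsilon_\alpha t}D(t)$. By Eq. (4),

$$
\boxed{\ S^{zz}(\mathbf q,\omega)=g\,A(\mathbf q)\,\Theta(E-E_0)\ } \tag{12}
$$

In the transverse channel, conservation of $S^z$ requires two soft magnons. Let them have polarizations $a,b$ and energies $E_1+E_2=E$, and let the hard magnon have polarization $j$. The pair is emitted either by the operator (11), or afterwards by the vertex (5) with energy denominator $E$. The amplitude is

$$
M^i_{jab}=-\frac12(\delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja})\pm\frac{E_1-E_2}{2E}\,\varepsilon_{ij}\varepsilon_{ab}. \tag{13}
$$

The first term is symmetric in $a,b$ and the second is antisymmetric, so they do not interfere and their relative sign is immaterial. For either $i$,

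$$
\sum_{jab}|M^i_{jab}|^2=\frac32+\frac{(E_1-E_2)^2}{2E^2}.
$$

We sum over $i$ with weight $A/2$ and divide by two for identical soft magnons. Integrating $g^2dE_1$ from $E_0$ to $E-E_0$ then gives

$$
\boxed{\ B(\mathbf q,\omega)=g^2A(\mathbf q)\,E\left(\frac{3y}{4}+\frac{y^3}{12}\right),\qquad y=1-\frac{2E_0}{E}>0\ } \tag{14}
$$

Equations (12) and (14) hold as $E\to0$ at fixed $\mathbf q$ and fixed $E_0/E$, away from the thresholds themselves. Their relative corrections are of order $E$, up to logarithms. For $\Delta>0$, the rescattering responsible for Eq. (9) rounds the step over an exponentially narrow interval. At the Heisenberg point the results reduce to

$$
S^{zz}\to g\,A(\mathbf q),\qquad B\simeq\tfrac56\,g^2A(\mathbf q)\,[\omega-\epsilon(\mathbf q)],\qquad \omega\downarrow\epsilon(\mathbf q). \tag{15}
$$

Linear spin-wave theory provides a check of the step. Put $\gamma_{\mathbf k}=(\cos k_x+\cos k_y)/2$ and $e_{\mathbf k}=(1-\gamma_{\mathbf k}^2)^{1/2}$. Then $A=S(1-\gamma_{\mathbf q})/e_{\mathbf q}$, and

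$$
S^{zz}=\frac14\int\frac{d^2k}{(2\pi)^2}\left[\frac{1-\gamma_{\mathbf k}\gamma_{\mathbf q-\mathbf k}}{e_{\mathbf k}e_{\mathbf q-\mathbf k}}-1\right]\delta(\omega-4Se_{\mathbf k}-4Se_{\mathbf q-\mathbf k}).
$$

At threshold, each of the four points $\mathbf k=0,\mathbf Q,\mathbf q,\mathbf q+\mathbf Q$ contributes $A/(16\pi S^2\sqrt{1-v^2/c^2})$. Their sum is Eq. (15) with the classical stiffness $\rho_s=S^2$. Equation (15) shows that all higher orders in $1/S$ only renormalize $A$, $\rho_s$ and $v/c$.

We can now determine how the weights approach the Heisenberg point. Contracting the two fields in Eq. (11) multiplies the one-magnon amplitude by $1-D(0)/2$. The self-energy changes the residue only at order $p^2$. Therefore

$$
\frac{A_\alpha(\mathbf q)}{A(\mathbf q)}=1+\frac{\Delta}{4\pi\rho_s}+O(\Delta^2\ln\Delta). \tag{16}
$$

Comparison with Eq. (6) shows that $A_\alpha(\mathbf q)/m_\alpha$ has no square-root singularity. This ratio is the natural quantity to extrapolate from the Ising limit.

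In an equal-time correlation at fixed $\mathbf q$, the soft field rotates both spins together. It replaces $S^{zz}$ by $(1-\phi^2)S^{zz}+\frac12\phi^2S^\perp$ and preserves $S^\perp+S^{zz}$. Using $\langle\phi^2\rangle=-2\lambda$, we find

$$
S^\perp_\alpha(\mathbf q)-S^\perp(\mathbf q)\simeq S^{zz}(\mathbf q)-S^{zz}_\alpha(\mathbf q)\simeq\lambda\,[S^\perp(\mathbf q)-2S^{zz}(\mathbf q)]. \tag{17}
$$

The multi-magnon fraction $f=1-A/S^\perp$ studied in Ref. 2 therefore obeys

$$
\boxed{\ f_\alpha=f-(1-f)\,\frac{S^{zz}(\mathbf q)}{S^\perp(\mathbf q)}\,\frac{\Delta}{2\pi\rho_s}+O(\Delta^2\ln\Delta)\ } \tag{18}
$$

It rises to its Heisenberg value with infinite slope. An extrapolation that is smooth at $\alpha=1$ misses this rise. The sign of the effect agrees with the difference between the estimates of Refs. 2 and 4.

On an $L\times L$ torus at $\alpha=1$, $D(0)$ becomes the difference between the sum over $\mathbf k\neq0$ and the integral. This is the constant $-0.3104\,c/\rho_sL$ familiar from the finite-size magnetization [15]. The zero mode drops out of the rotationally invariant structure factor, whose total weight has no $1/L$ term. The fraction $a_L$ of that weight in the magnon line is thus

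$$
a_L(\mathbf q)\simeq a_\infty(\mathbf q)\left(1+0.3104\,\frac{c}{\rho_sL}\right). \tag{19}
$$

For $S=1/2$ we use the published values $\rho_s\simeq0.1808$ and $c\simeq1.659$ [17]. The correction in Eq. (19) is then $2.85/L$, or 9% at $L=32$, and the exponent in Eq. (9) is $2.27/\Delta$. At both $(\pi,0)$ and $(\pi/2,\pi/2)$, Eq. (15) becomes

$$
S^{zz}\to0.440\,A(\mathbf q),\qquad B\simeq0.161\,A(\mathbf q)\,[\omega-\epsilon(\mathbf q)]. \tag{20}
$$

Relative to the magnon line, the continuum therefore begins identically at the two points. Whatever causes the anomaly at $(\pi,0)$, its excess weight must build up at a finite distance above the line. A divergent or fractional-power edge is incompatible with our two assumptions.

To conclude, symmetry determines the edge of the multi-magnon continuum, the leading singularities of the spectral weights, and the fate of the two-magnon bound states near the Heisenberg point. The values of $\epsilon(\mathbf q)$ and $A(\mathbf q)$, and the continuum far from its edge, still require numerical work. Equations (15)–(19) supply exact constraints for the extrapolations and analytic continuations used in that work.

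---

[1] S. Chakravarty, B. I. Halperin and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

[2] R. R. P. Singh and M. P. Gelfand, Phys. Rev. B **52**, R15695 (1995).

[3] W. Zheng, J. Oitmaa and C. J. Hamer, Phys. Rev. B **71**, 184440 (2005).

[4] A. W. Sandvik and R. R. P. Singh, Phys. Rev. Lett. **86**, 528 (2001).

[5] H. Shao *et al.*, Phys. Rev. X **7**, 041072 (2017).

[6] M. Powalski, K. P. Schmidt and G. S. Uhrig, SciPost Phys. **4**, 001 (2018).

[7] R. Verresen, F. Pollmann and R. Moessner, Phys. Rev. B **98**, 155102 (2018).

[8] B. Dalla Piazza *et al.*, Nat. Phys. **11**, 62 (2015).

[9] C. J. Hamer, Phys. Rev. B **79**, 212413 (2009); M. R. Walther, D.-B. Hering, G. S. Uhrig and K. P. Schmidt, arXiv:2211.05689.

[10] C. G. Callan, S. Coleman, J. Wess and B. Zumino, Phys. Rev. **177**, 2247 (1969).

[11] S. Weinberg, Phys. Rev. Lett. **17**, 616 (1966); Y. Tomozawa, Nuovo Cimento A **46**, 707 (1966); N. Arkani-Hamed, F. Cachazo and J. Kaplan, JHEP **09** (2010) 016.

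[12] J. M. Flynn and C. T. Sachrajda, Nucl. Phys. B **812**, 64 (2009).

[13] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **61**, 467 (1988); F. Kämpfer, M. Moser and U.-J. Wiese, Nucl. Phys. B **729**, 317 (2005).

[14] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241, and references therein.

[15] H. Neuberger and T. Ziman, Phys. Rev. B **39**, 2608 (1989); P. Hasenfratz and F. Niedermayer, Z. Phys. B **92**, 91 (1993).

[16] T. Oguchi, Phys. Rev. **117**, 117 (1960). For square-root singularities in Ising expansions of static quantities, see D. A. Huse, Phys. Rev. B **37**, 2380 (1988), and W. Zheng, J. Oitmaa and C. J. Hamer, Phys. Rev. B **43**, 8321 (1991).

[17] A. W. Sandvik, arXiv:2601.20189.
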